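\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Independence in Every Proper Hereditary Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every graph $H$ there is a deterministic polynomial-time algorithm that, given a graph with no induced copy of $H$, finds an independent set whose size tends to infinity with the independence number $\alpha$. Thus \IS{} and \textsc{Clique} have fixed-parameter approximations on every hereditary class other than the class of all graphs, where none is believed to exist. No stability or Helly-type assumption is needed. The algorithm repeatedly replaces an $n$-vertex instance by polynomially many induced subgraphs on at most $n^{1-\eps}$ vertices, one of which retains a large solution. The size it guarantees grows very slowly, as $2^{\Omega(\log^*\alpha)}$. For classes of bounded VC-dimension, a separate algorithm guarantees size $\Omega(\log\alpha/\log\log\log\alpha)$.
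\end{abstract}

\section{Introduction}\label{sec:intro}

On general graphs, \IS{} appears to stay hard however much we relax it. Say that the problem is \emph{FPT-approximable} on a class of graphs if, for some computable functions $f$ and $g$, there is an algorithm that takes an $n$-vertex graph $G$ from the class and a number $k$, runs in time $f(k)\cdot n^{O(1)}$, and either finds an independent set of size $k$ or correctly reports that $\alpha(G)<g(k)$. Although $g$ may grow arbitrarily fast, the Strongish Planted Clique Hypothesis rules out such an algorithm for the class of all graphs~\cite{MRS}; see also~\cite{CCK}. This raises the question of how much structure an algorithm needs.

Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST} set out to extend the tractability of domination and independence beyond classes closed under subgraphs. Their progressive algorithms are governed by two obstructions, each consisting of vertices $a_1,\ldots,a_t$ and $b_1,\ldots,b_t$. In a \emph{ladder}, $a_i$ is adjacent to $b_j$ exactly when $i>j$, and in a \emph{co-matching}, exactly when $i\neq j$. Excluding long ladders is stability, while excluding long co-matchings is a strong Helly property. Dreier, M\"ahlmann and Siebertz~\cite{DMS} recently showed that \IS{} is fixed-parameter tractable when both obstructions are excluded. When only one is excluded, they showed that the problem can be W[1]-hard, but is FPT-approximable.

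We show that for approximation, excluding any induced subgraph is enough. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.

\begin{theorem}\label{thm:main}
For every graph $H$ there are a deterministic polynomial-time algorithm and a computable function $g$ with the following property. Given an $H$-free graph $G$, the algorithm outputs an independent set, which has size at least $k$ for every $k\geq 2$ such that $\alpha(G)\geq g(k)$. The number $g(k)$ is at most a tower of twos of height $O_H(\log k)$, so the output has size $2^{\Omega_H(\log^*\alpha(G))}$.
\end{theorem}

A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{proper} if it omits some graph. The graphs in a proper hereditary class are $H$-free for some fixed $H$, and their complements are $\overline H$-free. So Theorem~\ref{thm:main}, together with the lower bound of~\cite{MRS}, gives a complete classification.

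\begin{corollary}\label{cor:dichotomy}
\IS{} and \textsc{Clique} are FPT-approximable on every proper hereditary class. Under the Strongish Planted Clique Hypothesis, each of them is FPT-approximable on a hereditary class if and only if the class is proper.
\end{corollary}

The guarantee of Theorem~\ref{thm:main} is numerically very weak. We do much better on classes of bounded VC-dimension, which include all classes that exclude a ladder or a co-matching.

\begin{theorem}\label{thm:vc}
For every $d$ there is a deterministic polynomial-time algorithm that, given a graph $G$ of VC-dimension at most $d$, finds an independent set of size $k$ whenever $\alpha(G)\geq(\lceil\log_2k\rceil+3)^k$. In particular, it finds one of size $\Omega(\log\alpha/\log\log\log\alpha)$, where $\alpha=\alpha(G)$.
\end{theorem}

Let us sketch the proof of Theorem~\ref{thm:main} in terms of cliques. Suppose that $G$ contains a huge clique $X$. We construct polynomially many sets of size at most $n^{1-\eps}$, one of which contains a large clique. When this is iterated, the exponents in the numbers of branches form a geometric series. After $O(\log k)$ iterations the instances are small enough for exhaustive search.

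To construct the sets, we progressively cover the edges of $G$ by pairs of vertex sets that are almost completely joined to each other. The absence of $H$ supplies a new pair for as long as the uncovered edges form many cliques of size $|V(H)|$. If a large part of $X$ remains uncovered, then a few of its vertices confine the rest of that part to a small set. Otherwise, we would like to replace each vertex of $X$ by a representative lying on the correct side of all the pairs that cover its edges. This needs too many representatives: we can only afford to respect a constant number of pairs at a time. We call the resulting structure a \emph{local clique}. In general it need not contain a large clique, and the main combinatorial step is to show that in an $H$-free graph it does.

Section~\ref{sec:notions} states the combinatorial lemmas. Section~\ref{sec:algo} derives Theorem~\ref{thm:main} from them and ends with a comparison with earlier work. The two main lemmas are proved in Sections~\ref{sec:cover} and~\ref{sec:local}, and Theorem~\ref{thm:vc} in Section~\ref{sec:vc}.

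\section{Dense pairs and local cliques}\label{sec:notions}

\paragraph{Conventions.}
By complementation, we may look for cliques instead of independent sets. We write $\omega(G)$ for the clique number, $N(v)$ for the open neighborhood of $v$, and $[m]$ for $\{1,\ldots,m\}$. A vertex counts as non-adjacent to itself. An \emph{ordered $h$-clique} is a sequence of $h$ pairwise adjacent vertices.

Fix the excluded graph $H$; all constants may depend on it. Replacing $H$ by a graph that contains it as an induced subgraph only strengthens the result. We may therefore assume that $H$ has at least two vertices, and then attach a new pendant vertex to each of them. Afterwards $H$ has both an edge and a non-edge, and its vertices have pairwise different neighborhoods. Let $V(H)=[h]$, and let $e_1,\ldots,e_q$ be the non-adjacent pairs of distinct vertices of $H$.

A \emph{copy of $H$} in $G$ is a map $\varphi\colon[h]\to V(G)$ such that $\varphi(i)\varphi(j)\in E(G)$ if and only if $ij\in E(H)$. Such a map is injective, since two vertices with the same image would have the same neighborhood in $H$. Hence an $H$-free graph has no copy of $H$.

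\paragraph{Ramsey theorems.}
We use two classical results.

\begin{theorem}[Ramsey's theorem, with the bound of~\cite{ER}]\label{thm:ramsey}
For all $a,c$ there is $b$ such that for every $t\geq 2$ the following holds. If the $a$-element subsets of a set of size at least $\exp^{(b)}(t)$ are colored with $c$ colors, then there is a $t$-element set all of whose $a$-element subsets have the same color. Here $\exp^{(b)}$ is the $b$-fold iterate of $x\mapsto 2^x$.
\end{theorem}

\begin{theorem}[Induced Ramsey theorem~\cite{Deuber,EHP,Rodl}]\label{thm:induced}
For every graph $H$ and every $c$ there is a graph $F$ such that, in every coloring of $E(F)$ with $c$ colors, some induced subgraph of $F$ isomorphic to $H$ has all its edges of the same color.
\end{theorem}

\paragraph{Graphs with few cliques.}
If a graph has few $h$-cliques, then its large cliques can be confined to small sets. The short proof is in Section~\ref{sec:omitted}.

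\begin{lemma}\label{lem:few}
Let $G'$ be a graph on $n\geq2$ vertices with fewer than $s^h$ ordered $h$-cliques, where $s\geq1$. In time $n^{O(h)}$ one can compute at most $n^h$ vertex sets, each of size less than $s$, such that every clique of $G'$ has all but at most $h-1$ of its vertices in one of these sets.
\end{lemma}

\paragraph{Dense pairs.}
A pair $(A,B)$ of vertex sets, not necessarily disjoint, \emph{covers} an edge if one endpoint is in $A$ and the other is in $B$. The sets $A$ and $B$ are its \emph{sides}. Its \emph{defect} is the number of pairs $(a,b)\in A\times B$ that are non-adjacent in $G$.

\begin{lemma}\label{lem:cover}
Given an $H$-free graph $G$ on $n$ vertices and positive integers $D_0,\ldots,D_q\leq n$, one can compute in time $n^{O(h)}$ a spanning subgraph $G'$ and families $\Pp_1,\ldots,\Pp_q$ of pairs of vertex sets such that:
\begin{enumerate}
\item $G'$ has fewer than $n^h/D_0$ ordered $h$-cliques;
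\item every edge in $E(G)\setminus E(G')$ is covered by a pair from some $\Pp_m$; and
\item for each $m\in[q]$ we have $|\Pp_m|\leq 2D_{m-1}$, and every pair in $\Pp_m$ has defect at most $2n^2D_{m-1}/D_m$.
\end{enumerate}
\end{lemma}

Note that the bound on $|\Pp_m|$ does not involve $D_m$. By taking $D_m$ much larger than $D_{m-1}$, we can make the defects negligible even after several sides have been intersected.

\paragraph{Local cliques.}
In a local clique, the vertex that represents an index $u$ may depend on the indices to which it has to be adjacent.

\begin{definition}
An \emph{$r$-local clique of order $m$} in $G$ is a map $\rho$ that assigns a vertex $\rho(u,R)$ to every $u\in[m]$ and every $r$-element set $R\subseteq[m]\setminus\{u\}$, so that $\rho(u,R)$ and $\rho(u',R')$ are adjacent whenever $u\in R'$ and $u'\in R$.
\end{definition}

In other words, $\rho$ is a homomorphism from the universal graph for local colorings of Erd\H{o}s et al.~\cite{EFHKRS}. That graph has no clique of size $r+2$, however large $m$ is. Excluding an induced subgraph changes the situation.

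\begin{lemma}\label{lem:local}
There are constants $r$ and $b$, depending only on $H$, such that the following holds for all $k\geq2$, with $\lambda(k)=\exp^{(b)}(k)$. In an $H$-free graph, the image of every $r$-local clique of order $\lambda(k)$ contains a clique of size $k$.
\end{lemma}

It is essential that $r$ does not depend on $k$, because $r$ determines the degree of the polynomial in the running time.

\section{Algorithms}\label{sec:algo}

\paragraph{Shrinking Algorithm.}
Let $r$ and $\lambda$ be given by Lemma~\ref{lem:local}, and put
\[
\Lambda=4r+4,\qquad \kappa=2h\Lambda^q,\qquad \eps=\frac1{2\kappa}.
\]
For an input graph $G$ on $n$ vertices, let
\[
D=\lfloor n^{1/\kappa}\rfloor,\qquad D_m=D^{h\Lambda^m}\quad(0\leq m\leq q).
\]
Thus $D\leq D_m\leq\sqrt n$, and $D_m=D_{m-1}^\Lambda$ for $m\geq1$. Fix a constant $n_0\geq2$ such that all $n\geq n_0$ satisfy $D\geq\max(4,n^\eps)$ and $n^h+q(1+4n^2)\leq n^{h+1}$. If $n<n_0$, the algorithm outputs nothing. Otherwise it outputs the vertex sets produced by the following steps.

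\medskip
\noindent\textbf{Covering Step:} Compute $G'$ and $\Pp_1,\ldots,\Pp_q$ using Lemma~\ref{lem:cover}. Apply Lemma~\ref{lem:few} to $G'$ with $s=n/D$, and output the resulting sets.

\medskip
\noindent\textbf{Cell Step:} For each $m\in[q]$, write $\Delta=D_{m-1}$. An \emph{$m$-cell} is an intersection of $r$ sides of pairs in $\Pp_m$, with repetitions allowed. Call it \emph{small} if it has fewer than $n/\Delta^{2r+1}$ vertices, and \emph{large} otherwise. Output the union $Y_m$ of all small $m$-cells.

\medskip
\noindent\textbf{Sampling Step:} Choose a prime $p$ with $n\leq p\leq 2n$, and fix an order on $V(G)$. For a nonempty set $Z\subseteq V(G)$ and an integer $\xi$, let $Z[\xi]$ be the element of $Z$ in position $\xi\bmod|Z|$, counting from zero. For all $m\in[q]$ and $a,b\in\{0,\ldots,p-1\}$, output
\[
S_{m,a,b}=\bigl\{Z[(au+b)\bmod p]\ :\ Z\text{ is a large $m$-cell and }u\in[D]\bigr\}.
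\]

\begin{lemma}\label{lem:shrink}
On an $H$-free graph $G$ with $n$ vertices, the Shrinking Algorithm runs in time $n^{O(h)}$ and outputs at most $n^{h+1}$ sets, each of size at most $n^{1-\eps}$. Moreover, there is a constant $b'$ such that for every $k\geq2$, if $\omega(G)\geq K(k):=\exp^{(b')}(k)$, then one of these sets contains a clique of size $k$.
\end{lemma}

\begin{proof}
Assume $n\geq n_0$. Lemma~\ref{lem:few} is applicable because $n^h/D_0=(n/D)^h$. For fixed $m$ there are at most $4\Delta\leq\Delta^2$ sides, and hence at most $\Delta^{2r}$ cells. It follows that
\[
|Y_m|\leq n/\Delta\leq n/D
\qquad\text{and}\qquad
|S_{m,a,b}|\leq D\Delta^{2r}\leq D_m\leq\sqrt n\leq n/D.
\]
So all output sets have size at most $n/D\leq n^{1-\eps}$. Their number is at most $n^h+q(1+4n^2)\leq n^{h+1}$. There are at most $\sqrt n$ cells for each $m$, so the running time is as claimed.

For the last assertion write $\lambda=\lambda(k)$. Choose $b'$ so that, for all $k\geq2$, the number $K(k)$ is at least $n_0$, at least $(9\lambda^{2r+2})^\kappa$, and large enough that every $(q+1)$-coloring of the edges of a clique of size $K(k)$ has a monochromatic clique of size $k+h+\lambda$. Suppose that $\omega(G)\geq K(k)$. Then $n\geq K(k)$, so
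\begin{equation}\label{eq:D}
D\geq 9\lambda^{2r+2}.
\end{equation}

Give each edge of $G'$ the color $0$. Give every other edge of $G$ a color $m\in[q]$ such that a pair in $\Pp_m$ covers it. Let $X$ be a monochromatic clique of size $k+h+\lambda$. If its color is $0$, then a set output in the Covering Step contains at least $k$ vertices of $X$. So assume that its color is $m\geq1$, and write $\Delta=D_{m-1}$. If $|X\cap Y_m|\geq k$, we are done as well. Otherwise, pick distinct vertices $x_1,\ldots,x_\lambda\in X\setminus Y_m$.

For every two distinct indices $u,v\in[\lambda]$, choose one pair in $\Pp_m$ that covers $x_ux_v$, and name its sides $A_{uv}$ and $A_{vu}$ so that $x_u\in A_{uv}$ and $x_v\in A_{vu}$. For $u\in[\lambda]$ and an $r$-element set $R\subseteq[\lambda]\setminus\{u\}$, let
\[
Z(u,R)=\bigcap_{v\in R}A_{uv}.
\]
This is an $m$-cell containing $x_u$. It is large because $x_u\notin Y_m$.

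Choose $a,b\in\{0,\ldots,p-1\}$ independently and uniformly at random. Since $\lambda\leq D<p$, the numbers $\xi_u=(au+b)\bmod p$, for $u\in[\lambda]$, are uniform and pairwise independent. Define
\[
\rho(u,R)=Z(u,R)[\xi_u]\in S_{m,a,b}.
\]
For a nonempty set $Z$, each of its vertices equals $Z[\xi_u]$ with probability at most $\lceil p/|Z|\rceil/p\leq 2/|Z|$.

Now consider $(u,R)$ and $(u',R')$ with $u\in R'$ and $u'\in R$. Then $u\neq u'$, $Z(u,R)\subseteq A_{uu'}$, and $Z(u',R')\subseteq A_{u'u}$. By the bound on the defect, $\rho(u,R)$ and $\rho(u',R')$ are non-adjacent with probability at most
\[
2n^2\Delta^{1-\Lambda}\cdot\left(\frac{2\Delta^{2r+1}}{n}\right)^2=\frac8\Delta\leq\frac8D.
\]
There are at most $\lambda^{2r+2}$ choices of $(u,R)$ and $(u',R')$. By~\eqref{eq:D} and the union bound, for some $a$ and $b$ the map $\rho$ is an $r$-local clique of order $\lambda$. By Lemma~\ref{lem:local}, the corresponding set $S_{m,a,b}$ contains a clique of size $k$.
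\end{proof}

\paragraph{Search Algorithm.}
Given an $H$-free graph $G$ on $n$ vertices, build a tree whose nodes are labeled by vertex sets. The root is $V(G)$, and the children of a node $W$ are the sets output by the Shrinking Algorithm on $G[W]$. At each node $W$, inspect all $t$-element subsets of $W$, for every $t\leq|W|$ such that $|W|^t\leq n$. Return the largest clique seen. The algorithm does not need to know $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $G[W]$ is $H$-free, so Lemma~\ref{lem:shrink} applies at every node. A node at depth $j$ has size at most $n^{(1-\eps)^j}$. Therefore the number of nodes at depth $j$ is at most
\[
\prod_{i<j}n^{(h+1)(1-\eps)^i}\leq n^{(h+1)/\eps}.
\]
Sizes strictly decrease along every branch, so the depth is at most $n$. Each node takes time $n^{O(h)}$. Hence the total running time is $n^{O(h/\eps)}$.

Given $k\geq2$, let $d=\lceil(\ln k)/\eps\rceil$ and $g(k)=K^{(d)}(k)$, where $K^{(j)}$ is the $j$-fold iterate of $K$. Suppose that $\omega(G)\geq g(k)$. By Lemma~\ref{lem:shrink} and induction on $j\leq d$, some node at depth $j$ contains a clique of size $K^{(d-j)}(k)$. In particular, some node $W$ at depth $d$ contains a clique of size $k$. As $|W|\leq n^{(1-\eps)^d}\leq n^{1/k}$, the algorithm inspects this clique. Finally, $g(k)=\exp^{(b'd)}(k)$ is at most a tower of twos of height $O(\log k)$.
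\end{proof}

\paragraph{Discussion of related results.}
Exact fixed-parameter algorithms for \IS{} are known on all monadically dependent classes, through first-order model checking~\cite{DMT}. They cannot be expected on all proper hereditary classes, since the problem is W[1]-hard on $C_4$-free graphs and on $K_{1,4}$-free graphs~\cite{BBCTW}.

Polynomial-time guarantees in terms of $\alpha$ were known under more specific restrictions. Local search finds an independent set of size $\Omega(\alpha)$ in $K_{1,t}$-free graphs~\cite{Hall}, and of size $\Omega(\alpha^{1/s})$ in $K_{s,t}$-free graphs~\cite{DFRR,BTTW}. The closest work is~\cite{DMS}, which obtains size $\alpha^{1/t}$ when ladders have order at most $t$, and size $\Omega(\log\alpha)$ when co-matchings have bounded order. Where they apply, these bounds are better than ours. We know of no earlier unbounded guarantee in terms of $\alpha$ for all $H$, or even for all classes of bounded VC-dimension. Bonnet, Thomass\'e, Tran and Watrigant~\cite{BTTW} conjectured that $H$-free graphs always admit an $n^{1-\delta}$-approximation. That conjecture concerns graphs whose independence number is close to $n$, and Theorem~\ref{thm:main} does not settle it.

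The lower bound for the class of all graphs was first derived from Gap-ETH~\cite{CCK}. A refutation of ETH has recently been announced (see the discussion in~\cite{Ye}), which is why Corollary~\ref{cor:dichotomy} uses the hypothesis of~\cite{MRS}, namely that the planted clique problem has no algorithm running in time $n^{o(\log n)}$. Theorems~\ref{thm:main} and~\ref{thm:vc} are unconditional. Theorem~\ref{thm:main} has no counterpart for domination: split graphs encode \textsc{Set Cover}, which has no FPT approximation unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{KLM}.

Several ingredients have precedents. Extracting a nearly homogeneous pair from a failed attempt to embed $H$ goes back to Erd\H{o}s and Hajnal~\cite{EH}; see also~\cite{FS}. Widely separated thresholds are familiar from strong regularity~\cite{AFKS}. The passage to a graph defined by order types in Section~\ref{sec:local} is the standard method of indiscernibles, used for instance in~\cite{HKS} to study graphs of large chromatic number. Section~\ref{sec:vc} is an instance of chaining with the packing lemma of Haussler~\cite{Haussler}.

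We do not know the best possible $g$. The graph underlying $r$-local cliques of order $m$ has chromatic number $O_r(\log\log m)$~\cite{EFHKRS}. Since complete graphs are $H$-free, the function $\lambda$ in Lemma~\ref{lem:local} must be at least doubly exponential. An elementary bound on $g$ would therefore need more than a sharper version of that lemma.

\section{Covering edges by dense pairs}\label{sec:cover}

We turn an $h$-clique into $H$ by removing one edge at a time, and look at the step where the number of occurrences drops sharply.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Start with $G'=G$ and empty families. While $G'$ has at least $n^h/D_0$ ordered $h$-cliques, perform the following round.

For $0\leq m\leq q$, let $N_m$ be the number of maps $\varphi\colon[h]\to V(G)$ that satisfy these conditions for all distinct $i,j\in[h]$:
\begin{itemize}
\item if $ij\in\{e_1,\ldots,e_m\}$, then $\varphi(i)$ and $\varphi(j)$ are non-adjacent in $G$;
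\item otherwise, $\varphi(i)$ and $\varphi(j)$ are adjacent in $G'$.
\end{itemize}
By assumption $N_0\geq n^h/D_0$. On the other hand $N_q=0$, because every map it counts is a copy of $H$ in $G$. So there is $m\in[q]$ such that
\[
N_{m-1}\geq n^h/D_{m-1}\qquad\text{and}\qquad N_m<n^h/D_m.
\]

Let $e_m=ij$. The conditions defining $N_{m-1}$ and $N_m$ differ only on this pair. Consider a map $z\colon[h]\setminus\{i,j\}\to V(G)$ that satisfies the conditions on all pairs within its domain. Let $A_z$ be the set of values for $\varphi(i)$ that satisfy the conditions between $i$ and the domain of $z$. Define $B_z$ in the same way for $j$. Let $a_z$ be the number of pairs in $A_z\times B_z$ that are adjacent in $G'$, and let $b_z$ be the defect of $(A_z,B_z)$. Then $\sum_za_z=N_{m-1}$ and $\sum_zb_z=N_m$. With $\mu=D_m/(2D_{m-1})$ we obtain
\[
\sum_z(a_z-\mu b_z)\geq\frac{n^h}{2D_{m-1}}.
\]
The sum has at most $n^{h-2}$ terms, so some $z$ satisfies $a_z-\mu b_z\geq n^2/(2D_{m-1})$. For this $z$,
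\[
a_z\geq\frac{n^2}{2D_{m-1}}\qquad\text{and}\qquad b_z\leq\frac{a_z}{\mu}\leq\frac{2n^2D_{m-1}}{D_m}.
\]
Add $(A_z,B_z)$ to $\Pp_m$, and delete from $G'$ all edges that it covers. This ends the round.

A round that adds to $\Pp_m$ removes at least $n^2/(2D_{m-1})$ of the at most $n^2$ ordered pairs of vertices adjacent in $G'$. Hence $|\Pp_m|\leq2D_{m-1}$. Every round deletes an edge, so there are at most $n^2$ rounds, and each takes time $n^{O(h)}$ by exhaustive enumeration. The first two properties in the lemma hold by construction.
\end{proof}

\section{From local cliques to cliques}\label{sec:local}

In this section we prove Lemma~\ref{lem:local}. Assuming that there is no large clique, we make two attempts to embed $H$. The first uses the edges guaranteed by the local clique. It fails, which shows that certain other pairs of vertices are adjacent. The second attempt uses those pairs as edges, and it succeeds.

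\paragraph{Tuples and types.}
Let $F$ be the graph given by Theorem~\ref{thm:induced} for $H$ and $q$ colors. Let $V(F)=[N]$, and put $r=(N+1)h$. A \emph{tuple} is an increasing sequence of $r+1$ real numbers, written as
\[
t=(B_1,\ldots,B_N,u,P),
\]
where each of the \emph{blocks} $B_1,\ldots,B_N,P$ has $h$ entries. The number $u$ is the \emph{center} of $t$. Two tuples are \emph{linked} if their centers differ and the center of each is an entry of the other. The \emph{type} of an ordered pair $(t,t')$ records, for all positions $a$ and $a'$, whether the $a$-th entry of $t$ is less than, equal to, or greater than the $a'$-th entry of $t'$.

Let $\rho$ be an $r$-local clique of order $m$ in an $H$-free graph $G$. For a tuple $t$ with entries in $[m]$, put $\rho(t)=\rho(u,R)$, where $u$ is its center and $R$ is the set of its other entries. Color every $(2r+2)$-element set $Z\subseteq[m]$ by the set of types of those pairs $(t,t')$ whose entries together form an initial segment of $Z$ and for which $\rho(t)\rho(t')\in E(G)$. The number of colors depends only on $r$. By Theorem~\ref{thm:ramsey}, if $m=\exp^{(b)}(k)$ for a suitable constant $b$, then there is a monochromatic set of size $(k+h+2)(r+1)$. Discard its $2r+2$ largest elements and call the rest $M$.

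For tuples $t,t'$ with entries in $M$, the adjacency of $\rho(t)$ and $\rho(t')$ depends only on the type of $(t,t')$. Indeed, by adding discarded elements we can make their entries an initial segment of a $(2r+2)$-element set $Z$, and no other pair of the same type occupies an initial segment of $Z$. So we can define a graph $\Gamma$ on all tuples, in which $t$ and $t'$ are adjacent if $\rho$ maps the pairs of their type in $M$ to edges of $G$.

Any $k+h$ tuples can be moved into $M$ by an order-preserving map. Consequently, linked tuples are adjacent in $\Gamma$, the graph $\Gamma$ has no copy of $H$, and a clique of size $k$ in $\Gamma$ yields one in the image of $\rho$. From now on we assume, for contradiction, that $\Gamma$ has no clique of size $k$.

\paragraph{Forced non-edges.}
For sequences of numbers $A$ and $A'$, write $A<A'$ if every entry of $A$ is less than every entry of $A'$. A list $A_1,A_2,\ldots$ of sequences of equal length \emph{follows the sign} $=$, $<$, or $>$ if, respectively, they are all equal, $A_1<A_2<\cdots$, or $A_1>A_2>\cdots$.

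Call two tuples \emph{aligned} if they can be cut at the same positions into segments, $t=(A_1,\ldots,A_s)$ and $t'=(A'_1,\ldots,A'_s)$, so that two conditions hold. First, for each $a<s$, both $A_a$ and $A'_a$ lie below both $A_{a+1}$ and $A'_{a+1}$. Second, for each $a\leq s$, the list $A_a,A'_a$ follows one of the three signs.

\begin{claim}\label{cl:aligned}
Aligned tuples are non-adjacent in $\Gamma$.
\end{claim}
\begin{proof}
Take $s$ disjoint real intervals in increasing order. In the $a$-th interval, place $k$ increasing sequences of length $|A_a|$ that follow the same sign as $A_a,A'_a$. Concatenating them gives tuples $t_1,\ldots,t_k$ such that $(t_i,t_j)$ has the type of $(t,t')$ whenever $i<j$. If $t$ and $t'$ were adjacent, these tuples would form a clique of size $k$.
\end{proof}

\paragraph{The first attempt.}
Fix $y\in[N]$ and a word $w\in\{=,<,>\}^{y-1}$. We construct tuples $t_1,\ldots,t_h$. For $p=1,\ldots,y-1$, reserve disjoint intervals of negative numbers in increasing order. Place the blocks $B_p$ of $t_1,\ldots,t_h$ in the $p$-th interval so that they follow the sign $w_p$. The other entries of $t_i$ do not depend on $w$ and are chosen as follows.
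\begin{itemize}
\item The center is $i$.
\item For $a<i$, the $a$-th entry of $B_y$ is $a$ if $ai\in E(H)$, and $a+\frac14$ otherwise.
\item For $a>i$, the $a$-th entry of $P$ is $a$ if $ai\in E(H)$, and $a-\frac14$ otherwise.
\item The remaining entries before the center increase within $(i-\frac18,i)$, and the remaining entries after the center increase within $(i,i+\frac18)$.
\end{itemize}
Each $t_i$ is increasing. If $ij\in E(H)$, then $t_i$ and $t_j$ are linked, hence adjacent. As $\Gamma$ has no copy of $H$, there is a non-edge $ij$ of $H$, with $i<j$, such that $t_i$ and $t_j$ are adjacent. Choose one such non-edge and denote it by $\chi(y,w)$.

We describe the type of $(t_i,t_j)$ for an arbitrary non-edge $ij$ with $i<j$. With $j$ fixed, the \emph{$y$-core} of a tuple is its segment from the first entry of $B_y$ to the $j$-th entry of $P$. The last $h-j$ entries form its \emph{tail}. The following properties hold.
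\begin{itemize}
\item[(a)] For each $p<y$, the blocks $B_p$ of $t_i$ and $t_j$ follow the sign $w_p$, and both lie below both blocks $B_{p+1}$.
\item[(b)] The $y$-core of $t_i$ and the block $B_y$ of $t_j$ both lie below the rest of the $y$-core of $t_j$.
\item[(c)] Both tails lie above both $y$-cores. For $j<a\leq h$, the two $a$-th entries of $P$ lie below all later entries of both tuples, and they follow a sign $\sigma_a$ that depends only on $i$, $j$ and $a$.
\end{itemize}
Property (a) holds by construction. For (b), note that the $y$-core of $t_i$ ends with $j-\frac14$, while the part of the $y$-core of $t_j$ after $B_y$ lies in $(j-\frac18,j+\frac18)$. For (c), note that both $a$-th entries of $P$ belong to $\{a-\frac14,a\}$ and are determined by $H$.

Properties (a)--(c) determine every comparison between the two tuples, except those between the $y$-core of $t_i$ and the block $B_y$ of $t_j$. These two sequences lie in $(0,h+1)$ and do not depend on~$w$.

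\paragraph{The second attempt.}
For vertices $y<y'$ of $F$, define a word $w(y,y')$ of length $y-1$. Its $p$-th letter is $<$ if $p$ is adjacent in $F$ to $y$ but not to $y'$, it is $>$ if $p$ is adjacent to $y'$ but not to $y$, and it is $=$ otherwise. Color each edge $yy'$ of $F$, where $y<y'$, by $\chi(y,w(y,y'))$. This uses at most $q$ colors. By the choice of $F$, there is a set $Y\subseteq[N]$ such that $F[Y]$ is isomorphic to $H$ and all its edges have the same color $ij$, with $i<j$. Cores, tails and the signs $\sigma_a$ now refer to this pair $ij$.

For $p\in[N]$, call the interval $(3hp,3h(p+1))$ the \emph{$p$-th zone}. Take the first attempt with $y=p$, and shift the following three sequences by $3hp$:
\begin{itemize}
\item the $p$-core of $t_i$, obtaining $C_p$;
\item the block $B_p$ of $t_j$, obtaining $E_p$; and
\item the sequence $(h+1,\ldots,2h)$, obtaining $O_p$.
\end{itemize}
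All three lie in the $p$-th zone, and we have $C_p<O_p$ and $E_p<O_p$.

For each $y\in Y$, define a tuple $T_y$. For $p<y$, its block $B_p$ is $E_p$ if $py\in E(F)$, and $O_p$ otherwise. Its $y$-core is $C_y$. To define the tails, reserve disjoint intervals for $a=j+1,\ldots,h$, in increasing order and above all zones. In the interval for $a$, place the $a$-th entries of the blocks $P$ so that, listed by increasing $y\in Y$, they follow the sign $\sigma_a$.

\begin{claim}\label{cl:copy}
For $y<y'$ in $Y$, the tuples $T_y$ and $T_{y'}$ are adjacent in $\Gamma$ if and only if $yy'\in E(F)$.
\end{claim}
\begin{proof}
We check that $(T_y,T_{y'})$, in place of $(t_i,t_j)$, satisfies (a)--(c) for $y$ and $w=w(y,y')$. For $p<y$, both blocks $B_p$ lie in the $p$-th zone. They follow the sign $w_p$, because $E_p<O_p$. This gives (a). The $y$-core of $T_y$ and the block $B_y$ of $T_{y'}$ lie in the $y$-th zone, while the rest of the $y$-core of $T_{y'}$ lies in later zones. This gives (b). Property (c) holds by the choice of the tails.

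Suppose that $yy'\in E(F)$. Then the block $B_y$ of $T_{y'}$ is $E_y$. It compares with $C_y$ exactly as in the first attempt, since both sequences were shifted by the same amount. Hence $(T_y,T_{y'})$ has the same type as the pair $(t_i,t_j)$ constructed for $y$ and $w(y,y')$. That pair is adjacent, because $\chi(y,w(y,y'))=ij$.

Suppose that $yy'\notin E(F)$. Then the block $B_y$ of $T_{y'}$ is $O_y$, so the $y$-core of $T_y$ lies entirely below the $y$-core of $T_{y'}$. Cut both tuples into the blocks $B_1,\ldots,B_{y-1}$, the $y$-core, and the single entries of the tail. By (a) and (c), this shows that they are aligned. By Claim~\ref{cl:aligned}, they are non-adjacent.
\end{proof}

By Claim~\ref{cl:copy}, the tuples $T_y$ for $y\in Y$ form a copy of $H$ in $\Gamma$. This contradiction proves Lemma~\ref{lem:local}.\hfill$\square$

\section{Bounded VC-dimension}\label{sec:vc}

The \emph{VC-dimension} of a graph is the largest size of a vertex set $T$ such that every subset of $T$ has the form $N(v)\cap T$. Complementation keeps it bounded (see Section~\ref{sec:omitted}), so we may again look for cliques. We use the following form of the packing lemma.

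\begin{theorem}[\cite{Haussler}]\label{thm:packing}
For every $d\geq1$ there is $c\geq1$ with the following property. Let $G$ have VC-dimension at most $d$, let $W\subseteq V(G)$, and let $0<\delta\leq1$. If the sets $N(v)\cap W$, for $v$ in a vertex set $Q$, pairwise differ in more than $\delta|W|$ elements, then $|Q|\leq(c/\delta)^d$.
\end{theorem}

The idea is to approximate the neighborhood of one vertex of the hidden clique at several scales. A fine approximation is expensive to guess, but it is only needed when it confines much of the clique to a correspondingly small set.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $\ell=\lceil\log_2k\rceil+1$. We run the following procedure for every $k$ with $(\ell+2)^k\leq n$, and return the largest clique found. Put $b=\lceil n^{1/k}\rceil$ and $\delta_a=b^{-2^a}$ for $0\leq a\leq\ell$. Thus $\delta_a=\delta_{a-1}^2$ and $\delta_\ell<1/n$.

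We build a tree of depth at most $k$ with root $V(G)$. At a node $W$, greedily compute for each $a$ a maximal set $Q_a\subseteq W$ of vertices whose neighborhoods in $W$ pairwise differ in more than $\delta_a|W|$ elements. The children of $W$ are the nonempty sets of the following two kinds, each labeled by the vertex $v$ used to define it:
\begin{itemize}
\item $W\cap N(v)$, for $v\in Q_0$;
\item $(W\cap N(v))\setminus N(v')$, for $a\in[\ell]$, $v\in Q_a$ and $v'\in Q_{a-1}$, provided that this set has size at most $2\delta_{a-1}|W|$.
\end{itemize}
The labels along any path from the root form a clique.

Suppose that $W$ contains a clique $X$ with $|X|\geq(\ell+2)^j$, where $j\geq1$. Fix $x\in X$. By maximality, there are $v_a\in Q_a$ whose neighborhoods in $W$ differ from that of $x$ in at most $\delta_a|W|$ elements. In particular, $N(v_\ell)\cap W=N(x)\cap W$. Hence $X\setminus\{x\}$ is covered by the $\ell+1$ sets
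\[
W\cap N(v_0)\qquad\text{and}\qquad(W\cap N(v_a))\setminus N(v_{a-1})\quad(a\in[\ell]).
\]
The set with index $a\geq1$ has size at most $(\delta_a+\delta_{a-1})|W|\leq2\delta_{a-1}|W|$. So some child of $W$ contains at least $(|X|-1)/(\ell+1)\geq(\ell+2)^{j-1}$ vertices of $X$. It follows that if $\omega(G)\geq(\ell+2)^k$, then the tree has a node at depth $k$, and we find a clique of size $k$.

It remains to bound the size of the tree. By Theorem~\ref{thm:packing}, the children $W'$ of a node $W$ satisfy
\[
\sum_{W'}\left(\frac{|W'|}{|W|}\right)^{3d}
\leq(cb)^d+\sum_{a=1}^{\ell}\left(\frac{c}{\delta_a}\right)^d\left(\frac{c}{\delta_{a-1}}\right)^d(2\delta_{a-1})^{3d}
\leq(\ell+1)(8c^2b)^d.
\]
All nodes are nonempty, so each level has at most $n^{3d}(\ell+1)^k(8c^2b)^{dk}$ nodes. This is polynomial in $n$, because $(\ell+1)^k\leq n$, $2^k\leq n$, and $b^k\leq2^kn$. Each node is processed in polynomial time.
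\end{proof}

\section{Omitted proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
For a sequence $\bar v$ of $j\leq h$ vertices, let $\deg(\bar v)$ be the number of ordered $h$-cliques of $G'$ that begin with $\bar v$. Call $\bar v$ \emph{light} if $\deg(\bar v)<s^{h-j}$, and \emph{heavy} otherwise. For every light $\bar v$ of length $j<h$, output the set $S_{\bar v}$ of vertices $x$ such that $\bar vx$ is heavy. There are at most $n^h$ such sets, and they can be computed in time $n^{O(h)}$. Since
\[
|S_{\bar v}|\cdot s^{h-j-1}\leq\sum_x\deg(\bar vx)=\deg(\bar v)<s^{h-j},
\]
each of them has size less than $s$.

Let $X$ be a clique of $G'$. The empty sequence is light, while every sequence of $h$ distinct vertices of $X$ is heavy. Take a longest light sequence $\bar v$ of fewer than $h$ distinct vertices of $X$. Then every vertex of $X$ that does not occur in $\bar v$ belongs to $S_{\bar v}$.
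\end{proof}

\begin{proof}[Proof that complementation keeps the VC-dimension bounded]
Let $G$ have VC-dimension at most $d$, and suppose that every subset of $T$ is the trace of a neighborhood in $\overline G$. At least $2^{|T|}-|T|$ of these subsets come from vertices outside $T$. Their complements in $T$ are distinct traces of neighborhoods in $G$. By the Sauer--Shelah lemma there are at most $(|T|+1)^d$ such traces, which bounds $|T|$ in terms of $d$.
\end{proof}

\end{document}
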